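\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The Bronstein condition and incontractible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Bronstein condition does not imply incontractibility. For each $n\geq 2$, the free group on two generators has a minimal subshift $X$ such that almost periodic points are dense in $X^n$, but not in $X^{n+1}$. We also obtain the same separation for fibre powers of an open extension of minimal $\mathbb Z$-flows. Thus an open Bronstein extension need not be relatively incontractible, even when the base is a rotation of the circle.
\end{abstract}

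\maketitle

\section{Introduction}
We study the density of almost periodic points in powers of minimal flows. Our terminology follows the monographs \cite{g76} and \cite{wou}. The letter $G$ stands for a countably infinite group with the identity $1$. A \textit{flow} is a compact Hausdorff space on which $G$ acts by homeomorphisms, and a point is \textit{almost periodic} if its orbit closure is minimal. For an extension $\pi:X\to Y$ of minimal flows put
$$R^m_\pi=\{(x_1,\ldots,x_m)\in X^m:\pi(x_1)=\ldots=\pi(x_m)\}.$$
We say that $\pi$ satisfies $(B_m)$ if almost periodic points are dense in $R^m_\pi$. The condition $(B_2)$ is the \textit{Bronstein condition}, see \cite{bro} and \cite{vee}. When $Y$ is a single point, these properties are attributed to $X$. A minimal flow which satisfies all $(B_m)$ is called \textit{incontractible}.

Our examples are decreasing intersections of flows with convex fibres. In Section 2 we describe such flows by convex local rules, and introduce a weight which measures how many vertices of a simplex a family of points can approach. Section 3 supplies measures over which the rules are averaged. In Section 4 we make a prescribed $n$-tuple of patterns recur, at the cost of a small increase of the weight. The main result is Theorem \ref{main}: the condition $(B_n)$ does not imply $(B_{n+1})$ for any $n\geq2$, either for minimal flows or for open extensions of minimal $\mathbb Z$-flows.

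S. Glasner \cite{g75} proved that a minimal flow is incontractible exactly when it is disjoint from every minimal proximal flow, compare \cite[Section 4]{gtwz}. Relatively incontractible (RIC) extensions appear in the structure theory of R. Ellis, S. Glasner and L. Shapiro \cite{egs}. We need only one fact about them: \textit{every RIC extension is open and satisfies $(B_m)$ for all $m$}, see \cite[Chapter III]{wou}. Much of that theory, including the description of the maximal equicontinuous factor by regional proximality, works under $(B_2)$ alone, see W. A. Veech \cite{vee}. This leads to the converse problem, compare J. van der Woude \cite[Chapter III]{wou}: is every Bronstein flow incontractible, and is every open Bronstein extension RIC? We know of no earlier solution. Corollaries \ref{rel} and \ref{abs} answer both parts in the negative.

The closest earlier constructions are those of open proximal extensions, beginning with the skew products of S. Glasner and B. Weiss \cite{gw}; for recent work see Y. Cao and S. Shao \cite{cs}, and Z. Lin and K. Ouyang \cite{lo}. A non-trivial proximal extension never satisfies $(B_2)$. We compose one with an equicontinuous extension, and control the almost periodic tuples of the composition. The device of forcing a recurrence property by writing a pattern along a separated subset of the group is borrowed from J. Frisch, O. Tamuz and P. Vahidi Ferdowsi \cite{ftv}, and from E. Glasner, T. Tsankov, B. Weiss and A. Zucker \cite{gtwz}.

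\section{Convex rules}
Fix $n\geq 2$ and an extension $\rho:Z\to Y$ of minimal metrizable flows. Write $Z_y=\rho^{-1}(y)$. Let
$$V=\{u\in\mathbb R^{n+1}:u_0+\ldots+u_n=1\},$$
and let $\Delta\subseteq V$ be the simplex of non-negative vectors. We use the $\ell^1$-norm, so $\Delta$ has diameter $2$. The group acts on $V^G$ by $(ga)(h)=a(hg)$, and diagonally on $Z\times V^G$. A point $(z,a)$ is said to lie \textit{over} $z$, and also over $\rho(z)$.

The \textit{weight} of a non-empty family $(u^j)_{j\in J}$ in $\Delta$ is the number
$$\sum_{v=0}^n\ \sup_{j\in J}u^j_v.$$
The weight of a family $(a^j)_{j\in J}$ in $\Delta^G$ is the supremum, over $g\in G$, of the weights of $(a^j(g))_{j\in J}$. The following properties are immediate.
\begin{itemize}
\item The weight is at least $1$ and at most $\min\{|J|,n+1\}$.
\item It does not increase when members are deleted, or when convex combinations of members are added.
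\item For a fixed index set, it is a convex function of the family.
\item If one member is moved by at most $d$ at every $g\in G$, then the weight changes by at most $d$.
\end{itemize}
The family of all vertices of $\Delta$ has weight $n+1$.

Put $\Phi_0(z,a)=\max_v(-a(1)_v)$. A \textit{rule} is a continuous function $\Phi:Z\times V^G\to\mathbb R$ such that $\Phi\geq\Phi_0$, the function $\Phi(z,\cdot)$ is convex for every $z$, and $\Phi(z,a)$ depends only on $z$ and $a|E$, for some finite set $E\subseteq G$. Such a set $E$ is called a \textit{window}; we always take it symmetric and containing $1$. Define
$$\bPhi(\omega)=\sup_{g\in G}\Phi(g\omega)\quad\mbox{and}\quad X_\Phi=\{\omega:\bPhi(\omega)\leq0\}.$$
Then $X_\Phi$ is a closed invariant subset of $Z\times\Delta^G$, with convex fibres over $Z$. Note that $\Phi(g(z,a))$ depends on $a$ only through $a|Eg$. Once a window $E$ is chosen, $|g|$ denotes the least $k\geq0$ with $g\in E^k$, and $|g|=\infty$ if there is none.

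A rule is \textit{strict} if there are $c>0$ and a function $e:Z\to\Delta^G$ such that $\bPhi(z,e(z))\leq-c$ for all $z$. The function $e$ need not be continuous.

\begin{lemma}\label{open}
Let $\Phi$ be a strict rule, $(z,a)\in X_\Phi$ and $\eps>0$, and let $F\subseteq G$ be finite. For every $z'$ close enough to $z$ there exists $(z',a')\in X_\Phi$ with $\|a'-a\|\leq\eps$ on $F$.
\end{lemma}
\begin{proof}
Take a window $E\supseteq F$ and put $\gamma=\min\{1,\eps/2\}$. The function $a^0=(1-\gamma)a+\gamma e(z)$ satisfies $\bPhi(z,a^0)\leq-\gamma c$. Choose $\lambda>0$ such that $\Phi$ changes by at most $\gamma c/2$ on $Z\times\Delta^G$ when its second argument is moved by at most $2\lambda$ on $E$. Let
$$t(g)=\min\{1,\lambda(|g|-1)^+\}\quad\mbox{and}\quad a'=(1-t)a^0+te(z'),$$
with pointwise multiplication. On $F$ we have $a'=a^0$, so $\|a'-a\|\leq\eps$ there.

The set $D$ of those $g$ for which $t<1$ somewhere on $Eg$ is finite. If $g\notin D$, then $\Phi(g(z',a'))\leq-c$. If $z'$ is close to $z$, then $\Phi(g(z',a^0))\leq-\gamma c/2$ for all $g\in D$. For such $g$, the function $a'$ differs on $Eg$ by at most $2\lambda$ from $(1-t(g))a^0+t(g)e(z')$. Convexity and the choice of $\lambda$ give $\Phi(g(z',a'))\leq0$.
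\end{proof}

A strict rule $\Phi$ is called \textit{$C$-admissible} if it satisfies the following condition: \textit{For any points $(z_1,a_1),\ldots,(z_n,a_n)$ of $X_\Phi$ lying over the same $y\in Y$, there is a function $h:Z_y\to\Delta^G$, with graph contained in $X_\Phi$, such that the family consisting of $a_1,\ldots,a_n$ and all $h(z)$ has weight at most $C$.}

Again, $h$ need not be continuous. The rule $\Phi_0$ is $n$-admissible: let $e(z)$ be constantly equal to the barycentre of $\Delta$, and let $h(z)=a_1$.

\section{Separated sets and averaging measures}
A minimal flow $B$ is a \textit{boundary} if the orbit closure of every probability measure on $B$ contains a point mass, and hence all point masses, see \cite{g76}. From now on we assume one of the following conditions.

(I) \textit{The action of $G$ on $Y$ is free.}

(II) \textit{The flow $Y$ is a single point, $Z$ is equicontinuous, and some boundary $B$ of $G$ has a point $\beta_0$ with trivial stabilizer.}

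A set $S\subseteq G$ is \textit{$F$-separated} if the sets $Fs$, for $s\in S$, are pairwise disjoint. In case (II), the next lemma rests on the well-known averaging property of boundaries, whose short proof we include.

\begin{lemma}\label{mark}
Let $F\subseteq G$ be finite and $y_0\in Y$. There are arbitrarily small open neighbourhoods $O$ of $y_0$ with the following property. If $N\subseteq Z^n$ is a minimal set and $W\subseteq N$ is non-empty and relatively open, then there is $\alpha>0$ such that, for every $\theta>0$ and every finite $D\subseteq G$, some finitely supported probability measure $\mu$ on $G$ satisfies:

$(1)$ $\mu\{k:k\zeta\in W\}\geq\alpha$ for every $\zeta\in N$;

$(2)$ for every $y\in Y$ there is an $F$-separated set $S\subseteq\{s\in G\setminus D:sy\in O\}$ such that
$$\mu\{k:kgy\in O\mbox{ and }kg\notin S\}\leq\theta\quad\mbox{for all }g\in G.$$
\end{lemma}
\begin{proof}
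Given $\theta$ and $D$, we write $\theta'=\theta/(1+\#D)$.

Assume (I). Take any $O$ such that the sets $fO$, for $f\in F$, are pairwise disjoint. By minimality there is a finite $L\subseteq G$ such that $L\zeta$ meets $W$ for every $\zeta\in N$. Put $\alpha=1/\#L$. Let $\mu$ be the distribution of $lk$, where $l$ and $k$ are independent, $l$ is uniform on $L$, and $k$ is uniform on a finite set with at least $1/\theta'$ elements. Then $(1)$ holds, and each atom of $\mu$ has mass at most $\theta'$. The set $S=\{s\notin D:sy\in O\}$ satisfies $(2)$.

Assume (II), so $O=Y$. Fix an invariant metric on $N$, and let $W$ contain a ball of radius $r$. By minimality and compactness there is a finite $L\subseteq G$ such that each set $L\zeta$ meets each ball of radius $r$. Thus $kL\zeta$ meets $W$ for all $k\in G$ and $\zeta\in N$. Put $\alpha=1/\#L$.

Take an open neighbourhood $U\neq B$ of $\beta_0$ such that the sets $fU$, for $f\in F$, are pairwise disjoint. Let $v:B\to[0,1]$ be continuous, equal to $1$ at $\beta_0$ and to $0$ outside $U$. Some convex combination of the functions $\beta\mapsto v(k\beta)$ exceeds $1-\theta'$ everywhere. Otherwise the Hahn--Banach theorem would give a probability measure $m$ on $B$ with $\int v(k\beta)\,dm(\beta)\leq1-\theta'$ for all $k$, whereas the point mass at $\beta_0$ is in the orbit closure of $m$. So there is a finitely supported probability measure $\nu$ on $G$ with
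$$\nu\{k:k\beta\in U\}\geq1-\theta'\quad\mbox{for all }\beta\in B.$$
Let $\mu$ be the distribution of $kl$, where $k$ has distribution $\nu$ and $l$ is independent and uniform on $L$. Then $(1)$ holds, and $\mu$ also satisfies the last inequality. Applying it to a point $\beta\notin k^{-1}U$, we get $\mu(k)\leq\theta'$ for every $k$. Hence $S=\{s\notin D:s\beta_0\in U\}$ satisfies $(2)$.
\end{proof}

\section{Recurrence of prescribed tuples}
We are going to add to a given rule the requirement that every point be close to a fixed template at most places of a certain kind. The difficulty is to keep admissibility. Each of $n$ given points may be far from the template at different places, and the values of $h$ have to be compatible with all of them. We overcome this by moving these values slightly towards the template. A high power of the distance turns this slight gain into a factor $1/2n$.

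\begin{proposition}\label{step}
Let $\Phi$ be a $C$-admissible rule, let $\eps>0$ and let $F\subseteq G$ be finite. Suppose that points $(z_i^*,a_i^*)\in X_\Phi$, where $1\leq i\leq n$, lie over the same $y_0\in Y$, that the $z_i^*$ are distinct, and that the orbit closure $N$ of $(z_1^*,\ldots,z_n^*)$ is minimal. Let $U_i$ be a neighbourhood of $(z_i^*,a_i^*)$ in $Z\times\Delta^G$. Then there exists a $(C+\eps)$-admissible rule $\Phi'\geq\Phi$ such that:

{\rm(a)} for every $(z,a)\in X_\Phi$ there is $(z,a')\in X_{\Phi'}$ with $\|a'-a\|\leq\eps$ on $F$;

{\rm(b)} if $(z_1,\ldots,z_n)\in N$ and $\omega_i,\omega_i'\in X_{\Phi'}$ lie over $z_i$, then there is $k\in G$ with $k\omega_i,k\omega_i'\in U_i$ for all $i$.
\end{proposition}
\begin{proof}
Decreasing $\eps$ and enlarging $F$, we may assume that $\eps<1$ and that, for some open neighbourhoods $A_i$ of $z_i^*$,
$$U_i\supseteq\{(z,a)\in A_i\times\Delta^G:\|a-a_i^*\|\leq\eps\mbox{ on }F\}.$$
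Fix a window $E\supseteq F$, and let $c$ and $e$ witness that $\Phi$ is strict. Put
$$\delta=\frac{\eps}{8n}\quad\mbox{and}\quad C_1=C+(n+1)\delta.$$
For $(z,a)\in Z\times\Delta^G$ write $\widehat a=(1-\delta)a+\delta e(z)$; the point $z$ will be clear from the context. Then $\|\widehat a-a\|\leq2\delta$ everywhere, and
\begin{equation}\label{hat}
\bPhi(z,\widehat a)\leq(1-\delta)\bPhi(z,a)-\delta c.
\end{equation}
By uniform continuity on compact sets there is $\sigma\in(0,1]$ such that
\begin{equation}\label{unif}
|\Phi(z,a)-\Phi(z,a')|\leq\delta c/4
\end{equation}
for all $z\in Z$, $a\in\Delta^G$ and $a'\in V^G$ with $\|a-a'\|\leq\sigma$ on $E$. Put $\lambda=\sigma\delta^2/4$ and fix an integer $R\geq2/\lambda$.

\medskip\noindent\textit{The template.}
Since $\Phi$ is $C$-admissible and the $z_i^*$ are distinct, there is a function $h_0:Z_{y_0}\to\Delta^G$ of weight at most $C$, with graph in $X_\Phi$, such that $h_0(z_i^*)=a_i^*$. The family $h_1(x)=\widehat{h_0(x)}$ has weight at most $C_1$. By (\ref{hat}), each $x\in Z_{y_0}$ has an open neighbourhood $J_x\subseteq Z$ such that
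$$\Phi(f(z,h_1(x)))\leq-\delta c/2\quad\mbox{for }z\in J_x\mbox{ and }|f|\leq R.$$
We arrange that $z_i^*\notin J_x$ unless $x=z_i^*$. Finitely many sets $J_x$ cover $Z_{y_0}$. Choose a neighbourhood $O$ of $y_0$ as in Lemma \ref{mark}, applied to the finite set $E^{R+1}$, so small that these sets cover $\rho^{-1}(O)$. Take a subordinate partition of unity $(\xi_x)$ on $\rho^{-1}(O)$, and put $b(z)=\sum_x\xi_x(z)h_1(x)$.

The function $b:\rho^{-1}(O)\to\Delta^G$ is continuous, the family of its values has weight at most $C_1$, and $\|b(z_i^*)-a_i^*\|\leq2\delta$ everywhere. By convexity,
\begin{equation}\label{temp}
\Phi(f(z,b(z)))\leq-\delta c/2\quad\mbox{for }z\in\rho^{-1}(O)\mbox{ and }|f|\leq R.
\end{equation}

\medskip\noindent\textit{The distance from the template.}
For $z$ and $f$ as in (\ref{temp}), and for $u\in(V-V)^G$, consider the Minkowski functional
$$p_{z,f}(u)=\inf\{\tau>0:\Phi(f(z,b(z)+u/\tau))\leq0\}.$$
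It is sublinear and depends only on $u|Ef$. By (\ref{unif}) and (\ref{temp}),
\begin{equation}\label{mink}
p_{z,f}(u)\leq\sigma^{-1}\max_{g\in Ef}\|u(g)\|.
\end{equation}
For $\tau>0$, convexity and (\ref{temp}) show that $p_{z,f}(u)-\tau$ has the same sign as $\Phi(f(z,b(z)+u/\tau))$. In particular, $p_{z,f}(u)$ is jointly continuous in $z$ and $u$. Define
$$\eta(z,a)=\max_{|f|\leq R}\big(p_{z,f}(a-b(z))-\lambda|f|\big).$$
This function is continuous, non-negative and convex in $a$. It depends only on $z$ and $a|E^{R+1}$, and it is at most $1$ at points of $X_\Phi$.

If $\eta(z,a)\leq\delta$ and $f\in F$, then $p_{z,f}(a-b(z))\leq2\delta$. Since $\Phi\geq\Phi_0$, the value of $b(z)+(a-b(z))/(2\delta)$ at $f$ then belongs to $\Delta$. Therefore
\begin{equation}\label{close}
\eta(z,a)\leq\delta\quad\mbox{implies}\quad\|a-b(z)\|\leq4\delta\mbox{ on }F.
\end{equation}

\medskip\noindent\textit{The new rule.}
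Take an integer $q\geq1$ with $(1-\delta/2)^q\leq1/(2n)$, and put $\chi(r)=((r-\delta/2)^+)^q$. We have $(x-\delta/2)^+\leq(1-\delta/2)x$ for $x\in[0,1]$, so
\begin{equation}\label{gain}
\chi\big((r-\delta)^++\delta/2\big)\leq\frac{\chi(r)}{2n}\quad\mbox{for }r\in[0,1].
\end{equation}
Let $\psi:Y\to[0,1]$ be continuous, with closed support in $O$, and equal to $1$ on an open neighbourhood $O'$ of $y_0$. Put $H(z,a)=\psi(\rho(z))\chi(\eta(z,a))$ for $\rho(z)\in O$, and $H(z,a)=0$ otherwise.

Let $W$ consist of those $(z_1,\ldots,z_n)\in N$ for which $z_i\in A_i\cap\rho^{-1}(O')$ and $\|b(z_i)-a_i^*\|<3\delta$ on $F$, for every $i$. This set is open in $N$ and contains $(z_1^*,\ldots,z_n^*)$. Take $\alpha$ from Lemma \ref{mark} and fix
$$0<\theta<\frac{\alpha\chi(\delta)}{2n}.$$
Let $\mu$ be given by that lemma for $\theta/2$ and $D=E^{R+1}F$. Define
$$\Psi(\omega)=\sum_k\mu(k)H(k\omega)-\theta\quad\mbox{and}\quad\Phi'=\max\{\Phi,\Psi\}.$$
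Since $\chi$ is convex and non-decreasing, $\Phi'$ is a rule.

We check (b). For every $\omega\in X_{\Phi'}$ we have
$$\mu\{k:H(k\omega)\geq\chi(\delta)\}\leq\theta/\chi(\delta)<\alpha/(2n).$$
By Lemma \ref{mark}(1), there is $k$ such that $k(z_1,\ldots,z_n)\in W$ and $H<\chi(\delta)$ at all the points $k\omega_i$ and $k\omega_i'$. These points lie over $O'$, so $\eta<\delta$ at each of them. By (\ref{close}) and the inequality $7\delta\leq\eps$, they belong to the respective sets $U_i$.

\medskip\noindent\textit{Moving towards the template.}
Fix $y\in Y$, and take an $E^{R+1}$-separated set $S$ as in Lemma \ref{mark}(2). Suppose that numbers $r_s\in[0,1]$ are given for $s\in S$. For $z\in Z_y$ and $g=fs$, where $s\in S$ and $|f|\leq R+1$, put
$$b_z(g)=b(sz)(f)\quad\mbox{and}\quad t(g)=\min\{1,(r_s+\lambda|f|-\delta)^+\}.$$
For all other $g$, let $t(g)=1$ and let $b_z(g)$ be a fixed vertex of $\Delta$. The family $(b_z)_{z\in Z_y}$ has weight at most $C_1$. Call $g$ \textit{active} if $g=fs$ with $s\in S$ and $|f|\leq R$. If $g$ is active, then $|t-t(g)|\leq\lambda$ on $Eg$. If not, then $t=1$ on $Eg$, because $t(fs)<1$ forces $|f|<R$. For $a\in\Delta^G$ define
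$$P_z(a)=b_z+t(a-b_z)\in\Delta^G.$$

We claim that if $\bPhi(z,a)\leq-\delta c$, then $\omega=(z,P_z(a))$ satisfies
\begin{equation}\label{old}
\bPhi(\omega)\leq-\delta c/4
\end{equation}
and, for every $g\in G$,
\begin{equation}\label{new}
\Psi(g\omega)\leq\frac1{2n}\sum_{k:\,kg\in S}\mu(k)\psi(kgy)\chi(r_{kg})-\frac\theta2.
\end{equation}

If $g$ is not active, then $\Phi(g\omega)=\Phi(g(z,a))$. Let $g=fs$ be active. On $Eg$, the function $P_z(a)$ differs by at most $2\lambda\leq\sigma$ from $b_z+t(g)(a-b_z)$. Also, $sb_z$ agrees with $b(sz)$ on $E^{R+1}$, so $\Phi(g(z,b_z))\leq-\delta c/2$ by (\ref{temp}). Now (\ref{old}) follows from convexity and (\ref{unif}).

For the same $g=fs$, sublinearity and (\ref{mink}) give
$$p_{sz,f}\big(sP_z(a)-b(sz)\big)\leq t(g)\,p_{sz,f}\big(sa-b(sz)\big)+\frac{2\lambda}\sigma\leq t(g)+\frac\delta2.$$
Since $t(g)-\lambda|f|\leq(r_s-\delta)^+$, we obtain $\eta(s\omega)\leq(r_s-\delta)^++\delta/2$. Thus $\chi(\eta(s\omega))\leq\chi(r_s)/(2n)$ for all $s\in S$, by (\ref{gain}). For an arbitrary $g\in G$, this bounds the terms of $\Psi(g\omega)$ with $kg\in S$. In the other terms we have $H(kg\omega)\leq1$ by (\ref{old}), and $H(kg\omega)=0$ unless $kgy\in O$. By Lemma \ref{mark}(2) they contribute at most $\theta/2$. This proves (\ref{new}).

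Apply the claim with all $r_s=0$. The points $(z,P_z(e(z)))$, for $y\in Y$ and $z\in Z_y$, show that $\Phi'$ is strict. If $(z,a)\in X_\Phi$, then $(z,P_z(\widehat a))\in X_{\Phi'}$. Moreover, $P_z(\widehat a)=\widehat a$ on $F$, because $S$ misses $E^{R+1}F$. This proves (a).

\medskip\noindent\textit{Admissibility.}
Let $\omega_i=(z_i,a_i)\in X_{\Phi'}$, where $1\leq i\leq n$, lie over $y$. We use the preceding construction with
$$r_s=\max_i\eta(s\omega_i).$$
Put $\tau(fs)=\min\{1,\max\{\delta,r_s+\lambda|f|\}\}$ for $s\in S$ and $|f|\leq R+1$, and $\tau=1$ elsewhere. Then $0\leq\tau-t\leq\delta$. Define $d_i\in V^G$ by
\begin{equation}\label{dec}
a_i=b_{z_i}+\tau(d_i-b_{z_i}).
\end{equation}

If $g$ is not active, then $d_i=a_i$ on $Eg$. If $g=fs$ is active, then
$$p_{sz_i,f}\big(sa_i-b(sz_i)\big)\leq\min\{1,r_s+\lambda|f|\}\leq\tau(g).$$
Hence $d_i^g=b_{z_i}+(a_i-b_{z_i})/\tau(g)$ satisfies $\Phi(g(z_i,d_i^g))\leq0$. In particular, $d_i(g)=d_i^g(g)\in\Delta$, and so $d_i\in\Delta^G$. The functions $d_i$ and $d_i^g$ differ on $Eg$ by at most $2\lambda/\delta^2\leq\sigma$. It follows from (\ref{unif}) that $\bPhi(z_i,d_i)\leq\delta c/4$. Thus $(z_i,\widehat{d_i})\in X_\Phi$, by (\ref{hat}).

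Since $\Phi$ is $C$-admissible, there is $h:Z_y\to\Delta^G$, with graph in $X_\Phi$, such that the family of all $\widehat{d_i}$ and all $h(z)$ has weight at most $C$. Put $h'(z)=P_z(\widehat{h(z)})$. We have $\chi(r_s)\leq\sum_i\chi(\eta(s\omega_i))$, so (\ref{new}) yields
$$\Psi(g(z,h'(z)))\leq\frac1{2n}\sum_{i=1}^n\sum_k\mu(k)H(kg\omega_i)-\frac\theta2\leq0.$$
Together with (\ref{old}), this shows that the graph of $h'$ lies in $X_{\Phi'}$.

It remains to estimate the weight. By convexity, the family of all $\widehat{d_i}$ and all $\widehat{h(z)}$ has weight at most $C_1$. The same bound holds for the family of all $b_{z_i}$ and all $b_z$. At each $g$, the family of all $P_{z_i}(\widehat{d_i})$ and all $h'(z)$ is a convex combination of these two, so its weight is at most $C_1$ as well. Finally, by (\ref{dec}),
$$\|a_i-P_{z_i}(\widehat{d_i})\|\leq2(\tau-t)+\|d_i-\widehat{d_i}\|\leq4\delta$$
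everywhere. Consequently, the family of all $a_i$ and all $h'(z)$ has weight at most $C_1+4n\delta=C+(5n+1)\delta\leq C+\eps$.
\end{proof}

\section{Separation of the Bronstein conditions}
We use three elementary facts. A factor map carries the set of almost periodic points onto the set of almost periodic points. If an almost periodic point is proximal to a point of a closed invariant set, then it belongs to that set. If $\varphi:X\to Z$ is a proximal extension, then any two points of $X^m$ with the same image in $Z^m$ are proximal; to see this, bring their coordinates together one at a time.

\begin{theorem}\label{main}
Let $n\geq2$. Let $\rho:Z\to Y$ be an extension of minimal metrizable flows which satisfies $(B_n)$ and whose fibres have no isolated points. Assume {\rm(I)} or {\rm(II)}. Then there are a minimal metrizable flow $X$ and an open proximal extension $\varphi:X\to Z$ such that $\pi=\rho\circ\varphi$ satisfies $(B_n)$, but does not satisfy $(B_{n+1})$.
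\end{theorem}
\begin{proof}
Put $\eps=1/(n+3)$ and $\eps_m=2^{-m}\eps$. Choose finite sets $F_1\subseteq F_2\subseteq\ldots$ with $1\in F_1$ and with union $G$. Fix a countable base for $Z\times\Delta^G$, and enumerate all products of $n$ basic sets as $U^1,U^2,\ldots$. Starting with $\Phi_0$, we define rules $\Phi_0\leq\Phi_1\leq\ldots$ such that $\Phi_m$ is $(n+\eps_1+\ldots+\eps_m)$-admissible. Write $X_m=X_{\Phi_m}$.

Suppose that $\Phi_{m-1}$ is defined. Consider the set of those $\zeta\in R^n_\rho$ over which there is a point of $U^m\cap(X_{m-1})^n$. If it is empty, put $\Phi_m=\Phi_{m-1}$. Otherwise it is a non-empty open subset of $R^n_\rho$, by Lemma \ref{open}. Tuples with distinct coordinates form a dense open subset of $R^n_\rho$, since the fibres have no isolated points. By $(B_n)$, our set contains an almost periodic tuple with distinct coordinates. Let $N_m$ be its orbit closure. We obtain $\Phi_m$ by applying Proposition \ref{step}, with $\eps_m$ and $F_m$, to a point of $U^m\cap(X_{m-1})^n$ over this tuple and to the factors of $U^m$.

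Let $X=\bigcap_mX_m$, and let $\varphi:X\to Z$ be the projection. Applying Proposition \ref{step}(a) repeatedly and passing to a cluster point, we get:

$(*)$ \textit{For every $m\geq0$ and $(z,a)\in X_m$ there is $(z,a')\in X$ with $\|a'-a\|\leq2^{-m}\eps$ on $F_{m+1}$.}

In particular, $\varphi$ is onto. It is also open. Indeed, let $(z,a)\in X$ and fix $m$. By Lemma \ref{open}, applied to $\Phi_m$, and by $(*)$, over every $z'$ close to $z$ there is $(z',a')\in X$ with $\|a'-a\|\leq2^{1-m}\eps$ on $F_{m+1}$.

Let $\omega,\omega'\in X$ lie over the same $z\in Z$, and let a basic set $U$ meet $X$. Take $m$ such that $U^m=U\times\ldots\times U$. The set $N_m$ is defined, and it contains a tuple with the first coordinate $z$, because $Z$ is minimal. Choose any points of $X$ over the remaining coordinates. Proposition \ref{step}(b) gives $k\in G$ with $k\omega,k\omega'\in U$. Hence $X$ is minimal and $\varphi$ is proximal.

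Next, suppose that $U^m$ meets $R^n_\pi$. Then $N_m$ is defined, and its preimage in $X^n$ contains a minimal set. This minimal set lies in $R^n_\pi$ and meets $U^m$, by Proposition \ref{step}(b). So $\pi$ satisfies $(B_n)$.

Let $Q$ be the set of tuples $((z_0,a_0),\ldots,(z_n,a_n))\in R^{n+1}_\pi$ such that the family $a_0,\ldots,a_n$ has weight at most $n+\eps$. This set is closed and invariant. We show that it contains every almost periodic point of $R^{n+1}_\pi$. Fix $y\in Y$. By admissibility, for each $m$ there is $h_m:Z_y\to\Delta^G$ of weight at most $n+\eps$, with graph in $X_m$. Let $h$ be a cluster point of this sequence in the compact space $(\Delta^G)^{Z_y}$. Its graph lies in $X$. Its weight is at most $n+\eps$, since this bound is a conjunction of closed conditions, each involving at most $n+1$ values of $h$ at one element of $G$. Any tuple $((z_i,a_i))_{i=0}^n$ of points of $X$ over $y$ is proximal to the tuple $((z_i,h(z_i)))_{i=0}^n\in Q$. If the former is almost periodic, then it belongs to $Q$.

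On the other hand, $X_0=Z\times\Delta^G$. By $(*)$, over any $z\in Z$ there are points $(z,a_0),\ldots,(z,a_n)$ of $X$ such that $a_v(1)$ is within $\eps$ of the $v$-th vertex of $\Delta$. The weight of $a_0,\ldots,a_n$ is at least
$$(n+1)(1-\eps)>n+\eps.$$
Thus $Q\neq R^{n+1}_\pi$, and $(B_{n+1})$ fails.
\end{proof}

\begin{corollary}\label{rel}
For every $n\geq2$, every irrational rotation of the circle has an open extension to a minimal metrizable $\mathbb Z$-flow which satisfies $(B_n)$, but not $(B_{n+1})$. In particular, there is an open Bronstein extension which is not RIC.
\end{corollary}
\begin{proof}
Let $Y$ be the given rotation, and let $\rho:Z\to Y$ be the projection from a minimal rotation of the two-dimensional torus. Condition (I) holds, the fibres are circles, and every point of $R^n_\rho$ is almost periodic. Apply Theorem \ref{main}. The map $\pi$ is open, because $\rho$ and $\varphi$ are open.
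\end{proof}

Such extensions exist for every countable group which has an infinite equicontinuous minimal metrizable flow $K$. Indeed, by \cite[Theorem 1.2]{gtwz}, there is a free minimal metrizable flow $Y$ such that $Y\times K$ is minimal. Theorem \ref{main} applies to the projection $Y\times K\to Y$.

\begin{corollary}\label{abs}
Suppose that $G$ has an infinite equicontinuous minimal metrizable flow, and a boundary which contains a point with trivial stabilizer. Then for every $n\geq2$ there is a minimal $G$-subshift over a finite alphabet which satisfies $(B_n)$, but not $(B_{n+1})$. In particular, the free group on two generators has a minimal flow which satisfies the Bronstein condition and is not incontractible.
\end{corollary}
\begin{proof}
An infinite equicontinuous minimal flow has no isolated points and satisfies all $(B_m)$. So Theorem \ref{main}, in case (II), gives a minimal flow $X$ which satisfies $(B_n)$ but not $(B_{n+1})$.

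Let $\widetilde X$ be the Stone space of the algebra of regular open subsets of $X$, with the induced action. The canonical map $\widetilde X\to X$ is irreducible, and so are its finite powers. Hence $\widetilde X$ is minimal. The closure of the set of almost periodic points of $\widetilde X^n$ is mapped onto $X^n$, so $\widetilde X$ satisfies $(B_n)$. Since $(B_{n+1})$ fails for $X$, there are non-empty clopen sets $Q_0,\ldots,Q_n\subseteq\widetilde X$ whose product contains no almost periodic point. Code $\widetilde X$ by the finite partition which these sets generate. The resulting subshift is minimal and satisfies $(B_n)$, being a factor of $\widetilde X$. Each $Q_i$ is the preimage of a non-empty clopen subset of the subshift, and the product of these subsets contains no almost periodic point.

The free group on two generators acts minimally on the circle by rotations. Its space of ends is an uncountable boundary, in which each non-trivial element fixes only two points. So this group meets both assumptions.
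\end{proof}

Some restriction on the group is needed in Corollary \ref{abs}. If all minimal proximal $G$-flows are trivial, for instance if $G$ is abelian, then every minimal $G$-flow is incontractible, by the theorem of Glasner quoted in the Introduction. Condition (II) excludes all amenable groups, and we do not know whether an amenable group can have a Bronstein flow which is not incontractible.

\end{document}
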